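\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sur}{Sur}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Psym}{P^{\Sym}_{\infty,p}}
\newcommand{\Pt}{\tilde{P}^{\Sym,\kappa}_{p}}
\newcommand{\Pk}{P^{\Sym,\kappa}_{p}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Conditioning random abelian $p$-groups]{Conditioning random abelian $p$-groups without changing their moments}
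\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulman, Kaplan, Singhal and Warnaar attach to every partition $\kappa$ a measure on finite abelian $p$-groups. When $\kappa$ is strict with $r$ parts, they use the parities of the $p^i$-ranks to build a $2^{r-1}$-dimensional family of measures with the same moments. We remove the hypothesis that $\kappa$ is strict and prove a converse. For every $\kappa$ we find all measures with these moments whose density takes finitely many values. Each such density is a function of the parities of the first $r$ ranks, and the dimension of the family is given by a product of matrices of Fibonacci numbers. In particular, we list all events on which one can condition without changing any moment. We also show that the distribution found by M\'esz\'aros for random regular graphs of even degree and its even-rank counterpart are the only two mutually singular distributions with their moments.
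\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this paper is to decide when a random finite abelian $p$-group can be conditioned on an event without changing any of its moments. We settle this for a family of distributions that grew out of the study of sandpile groups of random graphs. First we fix notation and describe what is known.

\subsection{Distributions of partitions and their moments}

Throughout, $p>1$ is a real number, $q:=1/p$ and $[r]:=\{1,\dots,r\}$. We write $(x;q)_n$ and $\qbin{m}{n}$ for $q$-shifted factorials and $q$-binomial coefficients. A partition $\la$ has conjugate $\la'$, size $|\la|$, length $l(\la)$ and multiplicities $m_i(\la)=\la'_i-\la'_{i+1}$, and $n(\la):=\sum_i\binom{\la'_i}{2}$. It is \emph{strict} if its positive parts are distinct.

For prime $p$, the partition $\la$ labels the group $G_\la=\bigoplus_i\Z/p^{\la_i}\Z$, and $\la'_i$ is the rank of $p^{i-1}G_\la$. By Nguyen and Van Peski \cite[Proposition 6.2]{NVP}, the number of surjections $G_\la\to G_\mu$ is
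\[
|\Sur_p(\la,\mu)|=\frac{P_{\la/\mu}(q,q^2,\dots;q)}{P_\la(q,q^2,\dots;q)\,Q_\mu(1,q,\dots;q)},
\]
where $P$ and $Q$ are Hall--Littlewood functions. For other $p$ we take this as a definition. The \emph{$\mu$-moment} of a possibly signed measure $\pi$ on partitions is
\[
M_{p,\mu}(\pi):=\sum_\la \pi(\la)\,|\Sur_p(\la,\mu)|.
\]

Wood \cite{Wood17} proved that the Sylow $p$-subgroup of the sandpile group of an Erd\H{o}s--R\'enyi random graph has the limiting distribution
\[
\Psym(\la):=\frac{q^{n(\la)+|\la|}(q;q^2)_\infty}{\prod_{i\geq1}(q^2;q^2)_{\lfloor m_i(\la)/2\rfloor}}.
\]
Its moments are $p^{n(\mu)}$ \cite{CKLPW}, and they determine it \cite[Theorem 8.2]{Wood17}. For a partition $\kappa$, Fulman, Kaplan, Singhal and Warnaar \cite{FKSW} introduced the measure
\[
\Pt(\la):=p^{\sum_i\kappa_i\la'_i}\,\Psym(\la).
\]
We write $\Pk$ for its normalization to total mass $1$.

\subsection{Distributions with the same moments}

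Moments larger than $p^{n(\mu)}$ need not determine a distribution. For ranks, this was seen by Heath-Brown \cite{HB} and by Poonen and Rains \cite{PR}, whose distribution keeps its moments when it is conditioned on parity. Wood \cite[Corollary 2.12]{Wood22} found all rank distributions with those moments. Alternating signs play a similar role in the classical moment problem on a geometric progression \cite{Berg,OT}.

For groups, the basic example is $P^{\Sym,(1)}_p$, whose moments are $p^{n(\mu)+l(\mu)}$. For $p=2$ it was conjectured in \cite{FKSW} to govern sandpile groups of random bipartite graphs. Singhal \cite{Singhal} proved the corresponding statement for ranks, as well as the conjecture for odd primes. Conditioning $P^{\Sym,(1)}_2$ on odd rank gives the distribution that M\'esz\'aros \cite{Mes} obtained for random regular graphs of even degree, and this conditioning does not change the moments.

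To state the generalization in \cite{FKSW}, put $\eps_i(\la):=(-1)^{\la'_i}$ and $\eps_S:=\prod_{i\in S}\eps_i$. A \emph{parity function} is a finite linear combination $f=\sum_S\hat f(S)\eps_S$.

\begin{thm}[{\cite[Theorems 1.8 and 1.9]{FKSW}}]\label{thm:FKSW}
Let $\kappa$ be a strict partition of length $r\geq1$. Let $f$ be a linear combination of the $\eps_S$ with $S\subseteq[r]$ of odd size, and suppose that $|f|\leq1$. Then $(1+f)\Pt$ is a measure with the same moments as $\Pt$.
\end{thm}

These measures form a cube of dimension $2^{r-1}$. The theorem says nothing about partitions with repeated parts. It also leaves open whether events unrelated to parity might preserve the moments.

\subsection{Main results}

For an arbitrary partition $\kappa$, let $V_\kappa$ be the space of parity functions $f$ with the following two properties.
\begin{enumerate}
\item[(V1)] $\hat f(S)=0$ whenever $|S|$ is even.
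\item[(V2)] $\hat f(S\cup\{i\})=\hat f(S\cup\{i+1\})$ whenever $i\geq1$, $\kappa_i=\kappa_{i+1}$, the set $S$ contains neither $i$ nor $i+1$, and $|S\cap[i-1]|$ is even.
\end{enumerate}
If the largest element of a set $T$ of odd size exceeds $r:=l(\kappa)$, then (V2) allows us to increase it indefinitely, so $\hat f(T)=0$. Thus every $f\in V_\kappa$ is a function of $\eps_1,\dots,\eps_r$, and it changes sign when all of these do. In particular $V_0=0$. If $\kappa$ is strict, then $V_\kappa$ is the space in Theorem~\ref{thm:FKSW}.

\begin{thm}\label{thm:main}
Let $p>1$, let $\kappa$ be any partition, and let $f$ be any real function on partitions that takes finitely many values. Then
\[
M_{p,\mu}\big((1+f)\Pt\big)=M_{p,\mu}\big(\Pt\big)\quad\text{for all $\mu$}
\]
if and only if $f\in V_\kappa$.
\end{thm}

We do not assume that $f$ depends only on finitely many of the $\la'_i$. For $f\in V_\kappa$, the signed measure $(1+f)\Pt$ is nonnegative exactly when $|f|\leq1$. We therefore obtain a polytope of measures of dimension $\dim V_\kappa$. Let $\varphi_m$ denote the Fibonacci numbers, with $\varphi_1=\varphi_2=1$.

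\begin{thm}\label{thm:dim}
Suppose that the distinct positive parts of $\kappa$, in decreasing order, have multiplicities $r_1,\dots,r_v$. Then $\dim V_\kappa$ is the upper right entry of the matrix $W_{r_1}\cdots W_{r_v}$, where
\[
W_m:=\begin{pmatrix}\varphi_{m+1}&\varphi_m\\ \varphi_{m+2}-1&\varphi_{m+1}\end{pmatrix}.
\]
In particular, $\dim V_{(1^r)}=\varphi_r$.
\end{thm}

The moments of $\Pt$ are at most $C_\kappa\,p^{n(\mu)+|\kappa|l(\mu)}$ \cite[Theorem 1.8]{FKSW}. A strict partition of size $N$ gives dimension at most $2^{\sqrt{2N}}$, whereas $\kappa=(1^N)$ gives a dimension that is exponential in $N$.

Theorem~\ref{thm:main} answers the question with which we began.

\begin{cor}\label{cor:events}
Let $E$ be a nonempty proper subset of the set of partitions. Conditioning $\Pk$ on $E$ preserves all moments if and only if $2\cdot\one_E-1\in V_\kappa$, and then $E$ has probability $1/2$. Such an event exists if and only if $\kappa_i>\kappa_{i+1}$ for some odd $i$. If $\kappa$ is strict of length $r\geq1$, there are exactly $2^{2^{r-1}}$ such events, one for each vertex of the cube in Theorem~\ref{thm:FKSW}.
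\end{cor}

For $\kappa=(k)$ the only events are even rank and odd rank. For $\kappa=(1,1)$ there are none, although $V_\kappa$ is spanned by the nonzero function $\eps_1+\eps_2$. That function should be compared with the even and odd Selmer distributions of \cite{BKLPR}. For $\kappa=(1,1,1)$ there are four events: ``$\la'_1+\la'_2+\la'_3$ is even'', ``at least two of $\la'_1,\la'_2,\la'_3$ are even'', and their complements.

For the moments that arise from sandpile groups we can say more, with no hypothesis on densities.

\begin{thm}\label{thm:singular}
If two mutually singular distributions both have the moments $p^{n(\mu)+l(\mu)}$, then they are $P^{\Sym,(1)}_p$ conditioned on even rank and on odd rank.
\end{thm}

We have not been able to classify mutually singular pairs for general $\kappa$. Corollary~\ref{cor:events} classifies those whose average is $\Pk$.

Finally, the hypothesis on $f$ in Theorem~\ref{thm:main} cannot be weakened to boundedness.

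\begin{prop}\label{prop:infinite}
Let $\kappa\neq0$. The bounded functions $f$ for which $(1+f)\Pt$ has the same moments and the same distribution of ranks as $\Pt$ form an infinite-dimensional space.
\end{prop}

It is suggested in \cite[Section 2]{Singhal} that $P^{\Sym,(1)}_2$ might be determined by its moments and the probability of odd rank. By Proposition~\ref{prop:infinite} it is not. By Theorem~\ref{thm:main} it is so determined among distributions whose density takes finitely many values.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} expresses moments through the Markov chain of \cite{FK,FKSW} and gives a criterion for them to vanish. Section~\ref{sec:parity} proves Theorem~\ref{thm:main} for parity functions, and proves Theorem~\ref{thm:dim}.

Section~\ref{sec:finite} treats functions of finitely many columns $\la'_i$. For these, vanishing of the moments is a difference equation whose coefficients are polynomials in the $q^{m_i(\la)}$. A function with finitely many values has finitely many local patterns, so for large $m_1(\la)$ the equation must hold identically in $q^{m_1(\la)}$. This forces periodicity.

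Section~\ref{sec:main} removes the restriction on the number of columns, and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:events}. Section~\ref{sec:other} proves Theorem~\ref{thm:singular} and Proposition~\ref{prop:infinite}. Three computations are postponed to Section~\ref{sec:technical}.

\section{Preliminary material}\label{sec:prelim}

From now on we describe partitions by their columns. We write $a=\la'$ and $b=\mu'$, and regard a function of $\la$ as a function of $a$. Thus $\eps_i(a)=(-1)^{a_i}$. Put
\[
w_\kappa(a):=p^{\sum_i\kappa_ia_i},\qquad d_i(a):=a_i-a_{i+1},\qquad a^-:=(a_2,a_3,\dots).
\]
We call the $d_i$ the \emph{gaps} of $a$. The unit vectors are $e_i$, and $e_I:=\sum_{i\in I}e_i$. The letters $C,D\geq1$ denote constants. They may depend on $p$, $\kappa$ and the function under discussion, and may change from line to line.

\subsection{Moments as averages}

Let $H_m:=(q;q^2)_{\lceil m/2\rceil}$, and for $0\leq\nu\leq n$ let
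\[
K(n,\nu):=q^{\binom{\nu+1}{2}}H_{n-\nu}\qbin{n}{\nu},\qquad
K(\infty,\nu):=(q;q^2)_\infty\frac{q^{\binom{\nu+1}{2}}}{(q;q)_\nu}.
\]
Outside this range $K(n,\nu):=0$. Each $K(n,\cdot)$ is a probability distribution \cite[Lemmas 4.1 and 4.2]{FKSW}. Clearly $K(n,\nu)\leq CK(\infty,\nu)$, so for every $D$,
\begin{equation}\label{eq:exp}
\sup_n\sum_\nu K(n,\nu)D^\nu<\infty.
\end{equation}
For $n\in\Z_{\geq0}\cup\{\infty\}$, a partition $b$ with $b_1\leq n$, and a function $F$ with $|F(a)|\leq CD^{a_1}$, define
\[
\E_nF(b):=\sum_aF(a)\prod_{i\geq1}K(a_{i-1}-b_i,a_i-b_i),\qquad a_0:=n.
\]
This is the expectation of $F(a)$ along the Markov chain in which $a_i-b_i$ has law $K(a_{i-1}-b_i,\cdot)$. The chain reaches $0$ almost surely, because $K(n,0)\geq(q;q^2)_\infty$. Conditioning on the first step gives
\begin{equation}\label{eq:rec}
\E_nF(b)=\sum_{t\geq b_1}K(n-b_1,t-b_1)\,\E_t[F(t,\cdot)](b^-).
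\end{equation}
By \cite[Lemma 4.3]{FKSW}, the summand of $\E_\infty F(b)$ is $q^{n(\mu)}F(a)\Psym(\la)|\Sur_p(\la,\mu)|$. Hence
\begin{equation}\label{eq:moment}
M_{p,\mu}\big(F\Psym\big)=p^{n(\mu)}\,\E_\infty F(\mu').
\end{equation}
We call $F$ \emph{null} if $\E_\infty F=0$, and we call $f$ \emph{$\kappa$-null} if $w_\kappa f$ is null. Theorem~\ref{thm:main} says that the $\kappa$-null functions with finitely many values are exactly the elements of $V_\kappa$.

We need one more fact from \cite[Lemmas 4.4 and 4.8]{FKSW}. Let $\Gamma_n(z):=\sum_\nu K(n,\nu)z^\nu$ and $\sigma_i:=(-1)^ip^{i(i-1)}$. Then
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_n(p^i)&=\sigma_iq^{in}+\cdots&&(i\geq0),\\
(-1)^n\Gamma_n(-p^i)&=-\sigma_iq^{in}+\cdots&&(i\geq1),
\end{aligned}
\end{equation}
where the dots stand for polynomials in $q^n$ of degree less than $i$.

\subsection{Two properties of the kernel}

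Both lemmas in this subsection are proved in Section~\ref{sec:technical}.

\begin{lemma}\label{lem:analytic}
For $s\in\{0,1\}$ and $\nu\geq0$ there is a function $K_s(y,\nu)$, holomorphic in $|y|<p$, such that $K(n,\nu)=K_s(q^n,\nu)$ for all $n\geq0$ with $n\equiv s\pmod 2$. It satisfies $|K_s(y,\nu)|\leq Cq^{\nu^2/4}$ for $|y|\leq p^{1/2}$. With $\alpha:=\frac{q}{2(1-q)}$ and $\beta:=\frac{q}{2(1+q)}$,
\[
K_s(y,\nu)=K(\infty,\nu)\Big(1+\big(\alpha(2-p^\nu)+\beta(-1)^s(-p)^\nu\big)y+O(y^2)\Big).
\]
\end{lemma}

Consequently, if $|\psi(\nu)|\leq D^\nu$, then $\sum_\nu K_s(y,\nu)\psi(\nu)$ is holomorphic in $|y|<p^{1/2}$ and is bounded there in terms of $D$ and $p$ alone. In particular, uniformly in such $\psi$,
\begin{equation}\label{eq:close}
\sum_\nu K(n,\nu)\psi(\nu)=\sum_\nu K(\infty,\nu)\psi(\nu)+O(q^n).
\end{equation}

The second lemma is a finite version of the inversion formula of Sawin and Wood \cite{SW} and Van Peski \cite{VP}. Put $J(m,l):=(-q)^l\qbin{m}{l}/H_m$.

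\begin{lemma}\label{lem:inverse}
Let $n$ be finite. The triangular matrices $\big(J(n-s,t-s)\big)$ and $\big(K(n-s,t-s)\big)$, indexed by $0\leq s,t\leq n$, are inverse to each other. For $a_1\leq a_0:=n$ we have
\[
F(a)=\sum_b\E_nF(b)\prod_{i\geq1}J(a_{i-1}-a_i,b_i-a_i),
\]
where the sum is over the finitely many $b$ with $n\geq b_1\geq a_1\geq b_2\geq a_2\geq\cdots$.
\end{lemma}

We have $|J(m,l)|\leq Cq^l$ and $J(0,0)=1$, and at most $a_1$ gaps of $a$ are nonzero. Therefore
\begin{equation}\label{eq:Jbound}
\sum_{b_2,b_3,\dots}\ \prod_{i\geq2}|J(a_{i-1}-a_i,b_i-a_i)|\leq C^{a_1}.
\end{equation}

\subsection{A criterion for vanishing moments}

The case $k=0$ of the next lemma is a form of Wood's uniqueness theorem.

\begin{lemma}\label{lem:criterion}
Let $k\geq0$ be an integer and suppose that $|F(a)|\leq Cp^{ka_1}D^{a_2}$. Then $F$ is null if and only if, for every $b$, the sequence
\[
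t\mapsto\E_t[F(t,\cdot)](b),\qquad t\geq b_1,
\]
is a linear combination of $(-p)^t,(-p^2)^t,\dots,(-p^k)^t$. In particular, if $F$ is null then so is $p^{a_1}F$, and if $F$ is null and $k=0$ then $F=0$.
\end{lemma}

\begin{proof}
Fix $b$. By \eqref{eq:exp}, the sequence $\Phi(t):=q^{kt}\E_t[F(t,\cdot)](b)$ is bounded. Let $T$ be the shift $T\Phi(t)=\Phi(t+1)$. By \eqref{eq:rec} and Euler's identity $\sum_\nu q^{\binom{\nu}{2}}z^\nu/(q;q)_\nu=(-z;q)_\infty$,
\[
\E_\infty F\big((t,b)\big)=(q;q^2)_\infty\,p^{kt}\Big[(-qT;q)_\infty\prod_{i=0}^{k-1}(1+p^iT)\,\Phi\Big](t).
\]
The operator $(-qT;q)_\infty$ is invertible on bounded sequences, since $1/(-qz;q)_\infty$ is holomorphic in $|z|<p$. The kernel of the finite product is spanned by the sequences $(-q^i)^t$ with $0\leq i<k$. This proves the criterion, and the claim about $p^{a_1}F$ follows from it. The claim for $k=0$ follows from Lemma~\ref{lem:inverse}.
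\end{proof}

We call a function \emph{$j$-thin} if there is a constant $C$ such that $a_j\leq C(1+a_{j+1})$ on its support.

\begin{cor}\label{cor:thin}
A bounded function that is $1$-thin and $\kappa$-null is zero.
\end{cor}

\begin{proof}
On its support $w_\kappa(a)\leq p^{|\kappa|a_1}\leq CD^{a_2}$, so Lemma~\ref{lem:criterion} applies with $k=0$.
\end{proof}

\section{Parity functions}\label{sec:parity}

\subsection{Removing the first column}

\begin{lemma}\label{lem:peel}
Let $g^+$ and $g^-$ be bounded, and let $f(n,\tau)=g^+(\tau)+(-1)^ng^-(\tau)$. If $f$ is $\kappa$-null, then
\begin{equation}\label{eq:peel}
\text{$g^+$ is $\kappa^-$-null}\qquad\text{and}\qquad\text{$\eps_1g^-$ is $(\kappa^-+e_1)$-null}.
\end{equation}
Conversely, assume \eqref{eq:peel}, and put $k:=\kappa_2$ and $F^\pm:=w_{\kappa^-}g^\pm$. Then for every $b$ we can write
\begin{equation}\label{eq:AB}
\E_t[F^+(t,\cdot)](b)=\sum_{i=1}^kA_i(b)(-p^i)^t,\qquad
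\E_t[F^-(t,\cdot)](b)=\sum_{i=0}^kB_i(b)p^{it}.
\end{equation}
If $\kappa_1>k$, then $f$ is $\kappa$-null. If $\kappa_1=k\geq1$, then $f$ is $\kappa$-null if and only if $A_k(b)=B_k(b)$ for all $b$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:criterion}, $f$ is $\kappa$-null if and only if, for every $b$,
\[
\Theta(n):=(-1)^n\E_nF^+(b)+\E_nF^-(b),\qquad n\geq b_1,
\]
is a polynomial in $q^n$ of degree less than $\kappa_1$. For $F=F^\pm$, equation \eqref{eq:rec} and Lemma~\ref{lem:analytic} give
\[
\E_nF(b)=(1+2\alpha q^{n-b_1})\E_\infty F(b)-\alpha q^n\E_\infty[p^{a_1}F](b)+\beta(-q)^n\E_\infty[(-p)^{a_1}F](b)+O(q^{2n}).
\]
Suppose that $f$ is $\kappa$-null. Then the coefficients of $(-1)^n$ and of $(-q)^n$ in $\Theta(n)$ vanish. The first is $\E_\infty F^+(b)$, so $F^+$ is null, and hence so is $p^{a_1}F^+$. The second then reduces to $\beta\,\E_\infty[(-p)^{a_1}F^-](b)$. This proves \eqref{eq:peel}.

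Now assume \eqref{eq:peel}. Lemma~\ref{lem:criterion}, applied to $F^+$ and to $(-p)^{a_1}F^-$, gives \eqref{eq:AB}. By \eqref{eq:rec},
\[
\Theta(n)=\sum_{i=1}^kA_i(b^-)\,p^{ib_1}(-1)^{n-b_1}\Gamma_{n-b_1}(-p^i)+\sum_{i=0}^kB_i(b^-)\,p^{ib_1}\Gamma_{n-b_1}(p^i).
\]
By \eqref{eq:Gamma} this is a polynomial in $q^n$ of degree at most $k$. For $k\geq1$, its coefficient of $q^{kn}$ is $\sigma_kp^{2kb_1}\big(B_k(b^-)-A_k(b^-)\big)$. The remaining claims follow.
\end{proof}

\begin{prop}\label{prop:parity}
A parity function $f$ is $\kappa$-null if and only if $f\in V_\kappa$.
\end{prop}

\begin{proof}
For $\kappa=0$ both conditions say that $f=0$, so let $\kappa_1\geq1$. We use induction on an integer $R\geq l(\kappa)$ such that $f$ involves only $\eps_1,\dots,\eps_R$. If $R=1$, then $f=c+c'\eps_1$. By Lemma~\ref{lem:criterion} it is $\kappa$-null exactly when $c=0$, as required.

Let $R\geq2$ and write $f=g^++\eps_1g^-$, where $g^\pm$ involve only $\eps_2,\dots,\eps_R$. We keep this numbering of the variables. By induction, \eqref{eq:peel} says that $g^+\in V_{\kappa^-}$ and $\eps_2g^-\in V_{\kappa^-+e_1}$. For $S\subseteq\{2,3,\dots\}$,
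\[
\widehat{g^+}(S)=\hat f(S),\qquad \widehat{\eps_2g^-}(S)=\hat f\big(\{1\}\cup(S\triangle\{2\})\big).
\]
The map $S\mapsto\{1\}\cup(S\triangle\{2\})$ preserves the parity of $|S|$, and that of $|S\cap[i-1]|$ for $i\geq3$. Condition (V2) for $f$ at $i=2$ concerns only sets not containing $1$, that is, only $g^+$. No condition at $i=2$ is imposed on $\eps_2g^-$, because $\kappa_2+1>\kappa_3$. Hence \eqref{eq:peel} is equivalent to (V1) together with (V2) for all $i\geq2$. If $\kappa_1>\kappa_2$, Lemma~\ref{lem:peel} finishes the proof.

Suppose that $\kappa_1=\kappa_2=k$ and that \eqref{eq:peel} holds. Write $g^\pm=g^{\pm+}+\eps_2g^{\pm-}$ and $\kappa^{--}=(\kappa_3,\kappa_4,\dots)$. Divide the two equations in \eqref{eq:AB} by $(-p^k)^t$ and $p^{kt}$ respectively, and let $t\to\infty$ through even and through odd values. Averaging the two limits gives
\[
A_k=\E_\infty[w_{\kappa^{--}}g^{+-}],\qquad B_k=\E_\infty[w_{\kappa^{--}}g^{-+}].
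\]
So $f$ is $\kappa$-null if and only if $g^{+-}-g^{-+}$ is $\kappa^{--}$-null. By (V1), this difference involves only sets of even size. By induction it is therefore null only if it is zero. The equation $g^{+-}=g^{-+}$ is exactly (V2) at $i=1$.
\end{proof}

\subsection{The dimension of $V_\kappa$}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Cut $[r]$ into blocks of lengths $r_1,\dots,r_v$ on which $\kappa$ is constant. The dimension is the number of classes of odd-sized subsets $T\subseteq[r]$ under the moves in (V2). Such a move shifts an element in odd position (the first, third, \dots\ smallest element of $T$) to an adjacent vacant place in its block. Elements in even position never move, and the others move independently of each other. So each class contains exactly one set in which every element in odd position either begins its block or directly follows another element of $T$.

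We count these sets block by block, writing the restriction to a block of length $m$ as a word in $0$ and $1$. Let $N_{ss'}$ be the number of admissible words when the number of elements of $T$ before the block has parity $s$, and the number up to its end has parity $s'$.

If $s=1$, the word is a concatenation of pieces $0$ and $11$, followed when $s'=0$ by a final piece $10\cdots0$. Thus $N_{11}=\varphi_{m+1}$ and $N_{10}=\varphi_1+\dots+\varphi_m=\varphi_{m+2}-1$. If $s=0$, the word is either zero or a $1$ followed by a word of the previous kind. Thus $N_{01}=\varphi_m$ and $N_{00}=\varphi_{m+1}$. Hence $(N_{ss'})=W_m$. We start with parity $0$ and must end with parity $1$, which gives the formula.
\end{proof}

\section{Functions of finitely many columns}\label{sec:finite}

Fix $R\geq1$, a partition $\kappa$ with $l(\kappa)\leq R$, and an integer $k\geq\kappa_1$. Let
\[
\Omega_R:=\{a\in\Z^R:a_1\geq\dots\geq a_R\geq0\}.
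\]
A function on $\Omega_R$ is said to have \emph{level} $R$. We regard it as a function on all partitions that ignores $a_{R+1},a_{R+2},\dots$.

\subsection{A difference equation}

Put $H(a):=\prod_{i<R}H_{d_i(a)}$. If $F$ has level $R$, then $\E_\infty F(b)$ depends only on $b_1,\dots,b_R$, and for $b\in\Omega_R$,
\begin{equation}\label{eq:HL}
\begin{split}
\E_\infty F(b)&=\sum_{a\in\Omega_R}F(a)\prod_{i=1}^RK(a_{i-1}-b_i,a_i-b_i)\\
&=(q;q^2)_\infty\sum_{a\in\Omega_R}H(a)F(a)\,P_{a'/b'}(q,q^2,\dots;q).
\end{split}
\end{equation}
The second equality is the principal specialization
\[
P_{a'/b'}(q,q^2,\dots;q)=\frac{1}{(q;q)_{a_1-b_1}}\prod_{i\geq1}q^{\binom{a_i-b_i+1}{2}}\qbin{a_i-b_{i+1}}{a_{i+1}-b_{i+1}},
\]
see \cite[Equation (4.3)]{WZ} and the proof of \cite[Lemma 4.3]{FKSW}. By the formula for $P_{\la/\mu}$ in one variable \cite[Section III.5]{Mac}, the operator on level $R$ functions with kernel $P_{a'/b'}(u;q)$ is
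\[
L(u)F(b)=\sum_{I\subseteq[R]}u^{|I|}F(b+e_I)\prod_{\substack{1\leq i<R\\ i\notin I,\ i+1\in I}}\big(1-q^{d_i(b)}\big).
\]
Terms with $b+e_I\notin\Omega_R$ have coefficient zero. Define
\[
\LL f:=(Hw_\kappa)^{-1}L(q)L(q^2)\cdots L(q^k)(Hw_\kappa f).
\]
Since $H_m/H_{m-1}$ equals $1-q^m$ for odd $m$ and $1$ for even $m$, a single conjugated factor is
\[
(Hw_\kappa)^{-1}L(u)(Hw_\kappa f)(a)=\sum_{I\subseteq[R]}f(a+e_I)\prod_{i\in I}(up^{\kappa_i})\prod_{i<R}\gamma_i.
\]
Here $\gamma_i=1-q^{d_i+1}$ if $d_i$ is even, $i\in I$ and $i+1\notin I$; $\gamma_i=1-q^{d_i}$ if $d_i$ is even, $i\notin I$ and $i+1\in I$; and $\gamma_i=1$ otherwise. It follows that
\[
\LL f(a)=\sum_{\delta\in\{0,\dots,k\}^R}c(a,\delta)f(a+\delta),
\]
where the coefficients have two properties.
\begin{enumerate}
\item[(L1)] The coefficient $c(a,\delta)$ vanishes if $a+\delta\notin\Omega_R$, and it depends on $a$ only through $d_1,\dots,d_{R-1}$. Once the parities of these gaps are fixed, it is a polynomial in $q^{d_1},\dots,q^{d_{R-1}}$. In particular the coefficients are bounded, and $\LL$ commutes with translation by $\one:=(1,\dots,1)$.
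\item[(L2)] Cut $[R]$ into intervals $Z_1,\dots,Z_v$, and let the gaps at the cuts tend to infinity while the other gaps stay fixed. Then the coefficients tend to those of $\LL_{Z_1}\otimes\dots\otimes\LL_{Z_v}$. Here $\LL_Z$ is the operator of level $|Z|$ attached to $(\kappa_i)_{i\in Z}$ and the same $k$.
\end{enumerate}

\begin{lemma}\label{lem:local}
A bounded function $f$ of level $R$ is $\kappa$-null if and only if $\LL f=0$.
\end{lemma}

\begin{proof}
Apply the branching rule in \eqref{eq:HL}, splitting the alphabet into $q,\dots,q^k$ and $q^{k+1},q^{k+2},\dots$. By homogeneity, for $b\in\Omega_R$,
\[
\E_\infty[w_\kappa f](b)=p^{k|b|}\,\E_\infty\big[q^{k(a_1+\dots+a_R)}w_\kappa\,\LL f\big](b).
\]
The function in the last bracket is bounded because $k\geq\kappa_1$. By Lemma~\ref{lem:criterion}, it is null only if it is zero.
\end{proof}

For $R\geq2$, call a function on $\Omega_R$ \emph{line-finite} if, for each $\tau\in\Omega_{R-1}$, it vanishes at $(n,\tau)$ for all large $n$. The operators $L(u)$ preserve this property. The following lemma is proved in Section~\ref{sec:technical}.

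\begin{lemma}\label{lem:line}
For $u\neq0$, the operator $L(u)$ is injective on line-finite functions.
\end{lemma}

\subsection{Solutions with finitely many values}

\begin{prop}\label{prop:exact}
If $f\colon\Omega_R\to\R$ takes finitely many values and $\LL f=0$, then $f\in V_\kappa$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:local} and Proposition~\ref{prop:parity}, it suffices to show that $f$ is a parity function. We use induction on $R$, for all $\kappa$ at once. If $R=1$, Lemma~\ref{lem:criterion} shows that $(-1)^nf(n)$ is a polynomial in $q^n$. It takes finitely many values, so it is constant.

Let $R\geq2$. Take any sequence of even integers $N\to\infty$ along which
\[
g(n,\tau):=\lim_Nf(n+N,\tau)
\]
exists for all $n\in\Z$ and $\tau\in\Omega_{R-1}$. Every sequence of even integers tending to infinity has such a subsequence. For even $m\in\Z$ put $g_m(n,\tau):=g(n+m,\tau)$.

\emph{Step 1: $\LL g_m=0$ on $\Omega_R$.} Fix $a\in\Omega_R$. By (L1) there are polynomials $\pi_\delta$ with $c(a+Me_1,\delta)=\pi_\delta(q^M)$ for all even $M\geq0$. Since $f$ takes finitely many values, the limits defining $g$ are attained. So for all large $N$ in our sequence,
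\[
0=\LL f\big(a+(N+m)e_1\big)=\sum_\delta\pi_\delta(q^{N+m})\,g_m(a+\delta).
\]
The polynomial $\sum_\delta\pi_\delta(y)g_m(a+\delta)$ therefore vanishes identically. Its value at $y=1$ is $\LL g_m(a)$.

\emph{Step 2: $g(n+2,\tau)=g(n,\tau)$.} Fix $b$. For $n\geq b_1$ and $n'\in\Z$ with $n'\equiv n\pmod2$, put
\[
u(n,n'):=(-1)^n\,\E_n[w_{\kappa^-}g(n',\cdot)](b).
\]
By \eqref{eq:rec} and Lemma~\ref{lem:analytic}, there is a convergent expansion $u(n,n')=\sum_{l\geq0}U_l(n')q^{ln}$. By Cauchy's estimates each $U_l$ is bounded on $\Z$. By Step 1 and Lemmas~\ref{lem:local} and~\ref{lem:criterion}, the sequence $n\mapsto u(n,n+m)$ is a polynomial in $q^n$ of degree less than $k$, for every even $m$. It is thus killed by $\prod_{i=0}^{k-1}(T-q^i)$, where $T$ is the shift. This means that
\[
\sum_{l\geq0}q^{ln}\Big[\prod_{i=0}^{k-1}(q^lT-q^i)\,U_l\Big](n')=0
\]
for every $n'\in\Z$ and every $n\geq b_1$ of the same parity. Hence each bracket vanishes. So $U_l$ satisfies a linear recurrence on $\Z$ with the distinct positive characteristic roots $q^{i-l}$. Being bounded, it is constant. Therefore $u(n,n'+2)=u(n,n')$ for all $b$ and all admissible $n$, and Lemma~\ref{lem:inverse} gives $g(n'+2,\cdot)=g(n',\cdot)$.

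\emph{Step 3: conclusion.} Step 2 applies to every subsequential limit. So for each $\tau$ we have $f(n+2,\tau)=f(n,\tau)$ for all large $n$, and $f-g$ is line-finite on $\Omega_R$. As $\LL(f-g)=0$, Lemma~\ref{lem:line} gives $f=g$. Thus $f(n,\tau)=g^+(\tau)+(-1)^ng^-(\tau)$, where $g^\pm$ have level $R-1$ and take finitely many values. By Lemmas~\ref{lem:peel} and~\ref{lem:local} and induction, $g^+$ and $g^-$ are parity functions.
\end{proof}

To pass to infinitely many columns we need a version that tolerates small errors.

\begin{prop}\label{prop:stable}
For every finite set $X\subset\R$ there is $\eta>0$ such that every $f\colon\Omega_R\to X$ with $|\LL f|\leq\eta$ on $\Omega_R$ lies in $V_\kappa$.
\end{prop}

\begin{proof}
Otherwise there are functions $f_N\colon\Omega_R\to X$ outside $V_\kappa$ with $\sup|\LL f_N|\to0$.

Fix $M\geq R$, and for $t\geq0$ consider the finite box
\[
Q_t:=\{a\in\Omega_R:a_1-a_R\leq M,\ t\leq a_R\leq t+2\}.
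\]
For large $N$, the restriction of $f_N$ to each $Q_t$ agrees with some element of $V_\kappa$. Indeed, suppose that this failed at $t=t_N$ for infinitely many $N$. Both $\LL$ and $V_\kappa$ are invariant under translation by $\one$, so a pointwise limit of the functions $f_N(\cdot+t_N\one)$ would contradict Proposition~\ref{prop:exact}.

All $2^R$ parity patterns occur in $Q_t\cap Q_{t+1}$. So this element of $V_\kappa$ does not depend on $t$ or $M$, and it takes values in $X$. Subtract it from $f_N$ to get $h_N\neq0$, with values in $X-X$ and with $\LL h_N=\LL f_N$. For each $M$, the function $h_N$ vanishes on $\{a_1-a_R\leq M\}$ once $N$ is large. If $R=1$, this is already a contradiction.

Let $R\geq2$, and choose $a^N$ in the support of $h_N$ minimizing
\[
\rho(a):=a_1+\dots+a_{R-1}-(R-1)a_R=\sum_{i<R}i\,d_i(a).
\]
Then $\rho(a^N)\to\infty$. After passing to a subsequence, each of the $R-1$ gaps of $a^N$ is constant or tends to infinity. Cut $[R]$ at the gaps of the second kind into intervals $Z_1,\dots,Z_v$, where $v\geq2$. Let $t^N\in\Z^R$ be constant on each interval, equal there to the last coordinate of $a^N$ in that interval. Then $x^0:=a^N-t^N$ does not depend on $N$.

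Let $\Omega$ be the set of $x\in\Z^R$ that are weakly decreasing on each interval and have $x_R\geq0$. Along a further subsequence, $h_N(x+t^N)$ converges to some $g(x)$ for all $x\in\Omega$. The function $g$ takes finitely many values, $g(x^0)\neq0$, and
\begin{equation}\label{eq:halfspace}
g(x)=0\quad\text{whenever}\quad\rho(x)<\rho(x^0).
\end{equation}
Put $g_i:=\LL_{Z_{i+1}}\cdots\LL_{Z_v}g$, so that $g_v=g$. By (L2), $g_0=0$.

Assume that $g_{i-1}=0$, and freeze the coordinates outside $Z_i$. Then $g_i$ takes finitely many values and is killed by $\LL_{Z_i}$. By Proposition~\ref{prop:exact}, applied on translates of $\Omega_{|Z_i|}$, it is unchanged when $2$ is added to all coordinates in $Z_i$. If $i<v$, then lowering all these coordinates keeps us in $\Omega$ and decreases $\rho$. If $i=v$, the same is true of raising them, since $|Z_v|<R$. In both cases we can move far enough for \eqref{eq:halfspace} to give $g_i=0$. By induction $g=0$, which contradicts $g(x^0)\neq0$.
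\end{proof}

\section{Functions of all columns}\label{sec:main}

Given $j\geq1$, write $a=(x,\tau)$ with $x=(a_1,\dots,a_j)$. Split $\kappa=(\kappa^\flat,\kappa^\sharp)$ in the same way.

\begin{prop}\label{prop:split}
Let $h$ be $\kappa$-null with finitely many values, and let $j\geq1$. Suppose that $l(\kappa)\leq j$ or that $h$ is $(j+1)$-thin. Then there are a constant $C_0$ and functions $\phi_\tau\in V_{\kappa^\flat}$ such that
\[
h(x,\tau)=\phi_\tau(x)\quad\text{whenever}\quad x_j\geq C_0(1+\tau_1).
\]
Moreover, the function $h^\circ(x,\tau):=\phi_\tau(x)$ is $\kappa$-null.
\end{prop}

Note that $h^\circ$ takes its values among those of $h$, and that $h-h^\circ$ is $j$-thin.

\begin{proof}
Put $G(x,\tau):=w_{\kappa^\sharp}(\tau)h(x,\tau)$. Under either hypothesis,
\begin{equation}\label{eq:G}
|G(x,\tau)|\leq CD^{\tau_2}.
\end{equation}
Let $\LL$ be the operator of level $j$ attached to $\kappa^\flat$ and $k=\kappa_1$.

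\emph{Step 1: an equation for averages.} Fix a partition $b$, and for $x_j\geq b_1$ put $\Psi(x):=\E_{x_j}[G(x,\cdot)](b)$. This function is bounded, by \eqref{eq:exp}. For $y\in\Omega_j$ with $y_j\geq b_1$,
\[
0=\E_\infty[w_\kappa h]\big((y,b)\big)=\sum_xw_{\kappa^\flat}(x)\Psi(x)\prod_{i=1}^jK(x_{i-1}-y_i,x_i-y_i),\qquad x_0:=\infty.
\]
So $\Psi(\cdot+b_1\one)$ is $\kappa^\flat$-null, and Lemma~\ref{lem:local} gives $\LL\Psi(x)=0$ for $x_j\geq b_1$.

\emph{Step 2: removing the average.} Fix $x$ and put $n:=x_j$. For $\tau_1\leq n$ define
\[
U(\tau):=\sum_\delta c(x,\delta)G(x+\delta,\tau)=w_{\kappa^\sharp}(\tau)\,\LL[h(\cdot,\tau)](x).
\]
For $b_1\leq n$, Step 1 gives
\[
\E_nU(b)=\sum_\delta c(x,\delta)\Big(\E_n[G(x+\delta,\cdot)](b)-\E_{n+\delta_j}[G(x+\delta,\cdot)](b)\Big).
\]
Expand both terms in the bracket by \eqref{eq:rec}. They involve the same inner averages $\E_t[G(x+\delta,t,\cdot)](b^-)$, which we set to zero for $t>n+\delta_j$. These are at most $CD^{b_2}$ in absolute value, by \eqref{eq:G} and \eqref{eq:exp}. So \eqref{eq:close} yields
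\[
|\E_nU(b)|\leq CD^{b_2}q^{n-b_1},
\]
uniformly in $x$ and $b$. Now apply Lemma~\ref{lem:inverse} and \eqref{eq:Jbound}. Only $b$ with $b_2\leq\tau_1\leq b_1\leq n$ occur, so
\[
\big|\LL[h(\cdot,\tau)](x)\big|\leq|U(\tau)|\leq C^{1+\tau_1}\sum_{b_1=\tau_1}^nq^{b_1-\tau_1}q^{n-b_1}\leq(n+1)\,q^n\,(pC)^{1+\tau_1}.
\]
Let $\eta$ be given by Proposition~\ref{prop:stable} for the set of values of $h$. There is an integer $C_0\geq1$ such that the last expression is at most $\eta$ for all $n\geq C_0(1+\tau_1)$. Proposition~\ref{prop:stable}, applied to a translate of $h(\cdot,\tau)$, now provides $\phi_\tau$.

\emph{Step 3: $h^\circ$ is $\kappa$-null.} Fix $b$. For $N\geq0$ put $b^N:=b+2Ne_{[j]}$ and
\[
S(N):=\frac{\E_\infty[w_\kappa h^\circ](b^N)}{w_\kappa(b^N)}.
\]
This is the expectation of $p^{\sum_i\kappa_i\nu_i}h^\circ(b^N+\nu)$, where $\nu_1$ has law $K(\infty,\cdot)$ and $\nu_{i+1}$ has law $K(\nu_i+d_i(b^N),\cdot)$. The value of $h^\circ$ does not depend on $N$. The only transition that does is the factor $K(\nu_j+d_j(b)+2N,\nu_{j+1})$. Replace this factor by its holomorphic extension from Lemma~\ref{lem:analytic}. The bound $Cq^{\nu_{j+1}^2/4}$ and \eqref{eq:exp} give uniform convergence. Hence $S(N)=A(q^{2N})$ for a function $A$ that is holomorphic in $|y|<p^{1/2}$.

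Since $h$ is $\kappa$-null, we may replace $h^\circ$ by $h^\circ-h$ in the definition of $S(N)$. Then only terms with $2N<C_0(1+b_{j+1}+\nu_{j+1})$ contribute, and the same bound gives $S(N)=O(q^{cN^2})$ for some $c>0$. So $A$ vanishes to infinite order at $0$. Therefore $A=0$, and $S(0)=A(1)=0$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $j\geq1$. A $j$-thin $\kappa$-null function with finitely many values is zero.
\end{lemma}

\begin{proof}
For $j=1$ this is Corollary~\ref{cor:thin}. Assume the claim for $j$, and let $h$ be $(j+1)$-thin and $\kappa$-null, with finitely many values. Apply Proposition~\ref{prop:split} and write
\[
h^\circ(x,\tau)=\sum_{S\subseteq[j]}\eps_S(x)g_S(\tau).
\]
The $g_S$ are bounded. They are $1$-thin, because $\phi_\tau=0$ whenever $h(\cdot,\tau)=0$. Applying the first part of Lemma~\ref{lem:peel} $j$ times shows that, for each $S$, one of $g_S$ and $\eps_1g_S$ is $\kappa^*$-null for some partition $\kappa^*$. By Corollary~\ref{cor:thin}, every $g_S$ vanishes. So $h=h-h^\circ$ is $j$-thin, and hence zero.
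\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:moment}, the moments agree if and only if $f$ is $\kappa$-null. Elements of $V_\kappa$ are $\kappa$-null by Proposition~\ref{prop:parity}.

Conversely, let $f$ be $\kappa$-null with finitely many values. Put $r:=l(\kappa)$ and take any $j\geq\max(r,1)$. Proposition~\ref{prop:split} gives $f^\circ$ such that $f-f^\circ$ is $j$-thin and $\kappa$-null, with finitely many values. By Lemma~\ref{lem:descent}, $f=f^\circ$. Taking $\tau=0$, we see that $f$ agrees with an element of $V_\kappa$ on all $a$ with $l(a)\leq j$. That element is a function of $\eps_1,\dots,\eps_r$, so it is determined by its values on $\{a:l(a)\leq r\}$ and does not depend on $j$. Since $j$ is arbitrary, $f\in V_\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:events}]
Every partition has positive probability, so $\theta:=\Pk(E)\in(0,1)$. By Theorem~\ref{thm:main}, conditioning on $E$ preserves the moments if and only if $\one_E/\theta-1\in V_\kappa$. The set of values of an element of $V_\kappa$ is symmetric about $0$, which forces $\theta=1/2$. Conversely, if $2\cdot\one_E-1\in V_\kappa$, then the moment with $\mu=0$ shows that $\theta=1/2$. So the events correspond to the elements of $V_\kappa$ with values $\pm1$.

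If $i$ is odd and $\kappa_i>\kappa_{i+1}$, then $\eps_1\cdots\eps_i$ is such an element. Suppose instead that $\kappa_{2i-1}=\kappa_{2i}$ for all $i$, and let $f\in V_\kappa$. Given a set $T$ of odd size, take the first pair $\{2i-1,2i\}$ that meets $T$ in exactly one element, and exchange that element for the other. This is an involution. It preserves $\hat f(T)$ by (V2), and it changes the sign of $\eps_T$ at the point $(\eps_1,\eps_2,\dots)=(1,-1,1,-1,\dots)$. So $f$ vanishes at that point and cannot have values $\pm1$.

For strict $\kappa$, the space $V_\kappa$ consists of all odd functions on $\{\pm1\}^r$. Exactly $2^{2^{r-1}}$ of them have values $\pm1$, and these are the vertices of the cube $|f|\leq1$.
\end{proof}

\section{Other densities}\label{sec:other}

\begin{proof}[Proof of Theorem~\ref{thm:singular}]
Write the two distributions as $(1+f_i)P^{\Sym,(1)}_p$ for $i=1,2$. Here $P^{\Sym,(1)}_p=\frac12p^{a_1}\Psym$ has the prescribed moments \cite[Theorem 1.10]{FKSW}. By \eqref{eq:moment},
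\[
\E_\infty[p^{a_1}(1+f_i)](b)=2p^{b_1}.
\]
All terms on the left are nonnegative, and the term $a=b$ has weight at least $(q;q^2)_\infty^{2+b_2}$. Hence $|f_i(a)|\leq C^{1+a_2}$. Lemma~\ref{lem:criterion} with $k=1$ now gives
\[
\E_n[f_i(n,\cdot)](b)=(-1)^nc_i(b)\qquad(n\geq b_1)
\]
for some numbers $c_i(b)$. Since $f_i\geq-1$, we have $|c_i(b)|\leq1$.

By Lemma~\ref{lem:inverse}, the bound $|J(m,l)|\leq Cq^l$ and dominated convergence, the limit $\theta_i(\tau):=\lim_{n\to\infty}(-1)^nf_i(n,\tau)$ exists for every $\tau$. Mutual singularity says that $(1+f_1)(1+f_2)=0$. Passing to the limit through even and odd $n$ gives
\[
(1+\theta_1)(1+\theta_2)=(1-\theta_1)(1-\theta_2)=0,
\]
so $\theta_1+\theta_2=0$. Thus $(f_1+f_2)(n,\tau)\to0$ for every $\tau$. Dominated convergence, using $K(n,\nu)\leq CK(\infty,\nu)$, shows that $c_1+c_2=0$. By Lemma~\ref{lem:inverse}, $f_1+f_2=0$. It follows that $f_1^2=1$, and Theorem~\ref{thm:main} gives $f_1=\pm\eps_1$.
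\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
For $0<z\leq1$ define the bounded function
\[
f_z(a):=(-1)^{a_1}\sum_{l\geq0}J(a_1-a_2,l)\,z^{a_2+l}.
\]
By the first statement of Lemma~\ref{lem:inverse}, $\E_n[f_z(n,\cdot)](b)=(-1)^nz^{b_1}$. So $F_z:=p^{a_1}(f_z-f_1)$ is null, by Lemma~\ref{lem:criterion}. The signed measure $F_z\Psym$ gives the partitions with $a_1=n$ the total mass $K(\infty,n)\,\E_n[F_z(n,\cdot)](0)=0$.

Since $\kappa_1\geq1$, the functions $F_z/w_\kappa$ are bounded, and they have the required properties. They are linearly independent for $0<z<1$, because $F_z(a)=(-p)^n(z^n-1)$ when $a_1=a_2=n$.
\end{proof}

\section{Technical lemmas}\label{sec:technical}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Let $\theta\in\{0,1\}$ satisfy $\theta\equiv s-\nu\pmod2$, and define
\[
K_s(y,\nu):=K(\infty,\nu)\,\frac{(yq^{2-\nu-\theta};q^2)_\infty}{(qy;q)_\infty}.
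\]
For $n\geq\nu$ with $n\equiv s\pmod 2$,
\[
K(n,\nu)=\frac{q^{\binom{\nu+1}{2}}(q;q)_n}{(q;q)_\nu\,(q^2;q^2)_{(n-\nu-\theta)/2}}=K_s(q^n,\nu).
\]
For $0\leq n<\nu$ of the same parity, the exponent $n+2-\nu-\theta$ is even and at most $0$, so $K_s(q^n,\nu)=0=K(n,\nu)$.

For $|y|\leq p^{1/2}$ the denominator is bounded away from zero. The numerator is at most $\prod_{i\geq0}(1+p^{\nu-2i})\leq Cp^{(\nu+1)^2/4}$ in absolute value. Together with $K(\infty,\nu)\leq Cq^{\binom{\nu+1}{2}}$, this gives the bound.

Finally, the coefficient of $y$ in the quotient is $q/(1-q)-q^2p^{\nu+\theta}/(1-q^2)$. Substituting $2p^\theta=(p+1)-(-1)^{s+\nu}(p-1)$ gives the stated expansion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inverse}]
Let $s\leq t\leq n$ and $m:=t-s$. Summing over $i=t-u$ with the $q$-binomial theorem,
\[
\sum_{u=s}^tJ(n-s,u-s)K(n-u,t-u)=\frac{H_{n-t}}{H_{n-s}}\qbin{n-s}{m}(-q)^m\sum_{i=0}^m(-1)^iq^{\binom i2}\qbin{m}{i}.
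\]
This is $1$ for $m=0$ and $0$ otherwise, which proves the first statement. Applying it to \eqref{eq:rec} gives, for $b_2\leq a_1\leq n$,
\[
\E_{a_1}[F(a_1,\cdot)](b^-)=\sum_{b_1=a_1}^nJ(n-a_1,b_1-a_1)\,\E_nF(b).
\]
Now repeat this with $F(a_1,\cdot)$ and $a_1$ in place of $F$ and $n$, and so on. The process ends when $a_i=0$, because $\E_0$ is evaluation at the empty partition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
Let $F$ be line-finite with $L(u)F=0$. Write the operator $L(u)$ of level $R-1$, acting on $\tau$, as $X+Y$. Here $X$ collects the terms that fix $\tau_1$, and $Y$ those that raise it. With $t:=\tau_1$, the equation at $(n,\tau)$ reads
\[
XF(n,\tau)+uXF(n+1,\tau)+(1-q^{n-t})YF(n,\tau)+uYF(n+1,\tau)=0.
\]
Introduce the polynomials
\[
\phi(z,\tau):=\sum_{n\geq\tau_1}F(n,\tau)\frac{z^n}{(q;q)_{n-\tau_1}}.
\]
Multiply the equation by $z^{n+1}/(q;q)_{n-t}$ and sum over $n\geq t$. The four terms become
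\[
zX\phi(z,\tau),\qquad u\big(X\phi(z,\tau)-q^{-t}X\phi(qz,\tau)\big),\qquad zY\phi(z,\tau),\qquad uY\phi(z,\tau).
\]
Therefore
\[
(z+u)(X+Y)\phi(z,\tau)=uq^{-t}X\phi(qz,\tau).
\]
The operator $X$ is unitriangular on each of the finite sets $\{\tau:\tau_1=t\}$, so it is injective. Setting $z=-u$ gives $\phi(-uq,\cdot)=0$. Setting $z=-uq,-uq^2,\dots$ in turn gives $\phi(-uq^i,\cdot)=0$ for all $i\geq1$. So every polynomial $\phi(\cdot,\tau)$ is zero, and $F=0$.
\end{proof}

\end{document}
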